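\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[definition]{Remark:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\FC}{\mathcal{F}}
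\newcommand{\rme}{\mathrm{e}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inner}{\operatorname{int}}

\begin{document}

\title{Monodromy and pole assignment by memoryless output feedback of prescribed period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a minimal linear plant in continuous time, we determine the monodromy matrices that a periodic memoryless output feedback of prescribed period can produce. Outside an explicit class of scalar plants of relative degree one, they form a full coset of $\Gl^+(n,\R)$, $\Sl(n,\R)$ or a symplectic group, for every period. Inside that class, arbitrary pole assignment fails for all short periods. This yields a finite algebraic test, valid in every dimension, for the assignability of the Floquet multipliers with every period.
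\end{abstract}

\section{Introduction}

In this paper, we study the pole assignment problem for a linear plant $\dot x=Ax+Bu$, $y=Cx$, with $n$ states, $m$ inputs and $p$ outputs, under a memoryless feedback $u=K(t)y$ of period $T$. The poles of the closed loop are its Floquet multipliers, i.e., the eigenvalues of the monodromy matrix. A constant gain can place them arbitrarily only if $mp\geq n$, and Wang \cite{Wan} showed that $mp>n$ suffices for generic plants. Time-varying gains have been proposed as a way around this restriction. Aeyels and Willems \cite{AWi} obtained pole assignment by periodic memoryless output feedback for a class of plants in discrete time. In continuous time, the monodromy matrix can be assigned by periodic state feedback \cite{Bru}, and periodic hold functions, which store a sample of the output, are studied in \cite{Kab}. For memoryless output feedback in continuous time, Brockett \cite{Br2} posed the weaker problem of stabilization. Criteria for plants of low order and sufficient conditions for stabilization were given in \cite{Leo,MAe,AAW}, see also \cite{LSh}. We are not aware of a criterion for pole assignment that holds in all dimensions.

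We give such a criterion for the problem in which the period is prescribed and may be arbitrarily short. A minimal plant with $n\geq2$ admits arbitrary pole assignment with every period if and only if $CB\neq0$ and either it has at least two independent inputs or outputs, or it is scalar and
\begin{equation*}
 (CB)(CA^2B)<(CAB)^2.
\end{equation*}
In this case, every matrix of positive determinant is a monodromy matrix, for every period. We also find the exact set of monodromy matrices if $CB=0$. Then the only constraints are Liouville's formula and, for scalar plants whose transfer function is even about some point, a symplectic structure. For the remaining scalar plants we prove that assignment fails for short periods. We do not describe what long periods can achieve for these plants.

The closed loop is a right-invariant control system on a matrix group. For scalar plants, the groups that occur were studied by Brockett \cite{Br1}, and we obtain them from the classification in \cite{GQS}. High-gain limits are used as in Jurdjevic and Kupka \cite{JKu}. The semigroup methods of San Martin and Tonelli \cite{STo} can decide controllability on such groups, but they give no control of the time that is needed. We argue instead by induction over the columns of the monodromy matrix. The first $k$ columns are steered so that their outputs vanish simultaneously at certain instants, and impulses applied at these instants move the next column only. For a single vector, treating the product of gain and output as a free input is a familiar device, cf.~\cite{AWe}. The negative result comes from a count of sign changes in the spirit of Mallet-Paret and Smith \cite{MSm}, which we make robust against the memory terms caused by the zeros of the plant.

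Section \ref{sec_pre} introduces four types of plants and identifies the group belonging to each of them. In Section \ref{sec_inv}, we prove a theorem on controllability in exact time for invariant systems. It is applied in Section \ref{sec_mon} to compute the sets of monodromy matrices. Section \ref{sec_exc} treats the exceptional plants and contains the final criterion. Examples are given in Section \ref{sec_ex}, and a technical lemma on oscillations is proved in the appendix.

{\bf Notation:} Vectors are columns and linear forms are rows, so $bc$ is a matrix of rank one and $cb$ is a number. We write $\Gl^+(n,\R)$ for the matrices of positive determinant. For a symplectic form $\omega$ on $\R^n$, the symplectic group and its Lie algebra are $\Sp(\omega)$ and $\fsp(\omega)$, and $W^{\omega}$ is the $\omega$-orthogonal of a subspace $W$. Closure and interior are denoted by $\cl$ and $\inner$. We put $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$ and write $\hat f$ for the Laplace transform of $f$.

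\section{Plants and their feedback groups}\label{sec_pre}

\subsection{The closed loop}

Throughout, $(A,B,C)$ is a real plant with $n\geq2$ states which is \emph{minimal}, i.e., controllable and observable. Without loss of generality, $B$ has full column rank $m$ and $C$ has full row rank $p$. For a gain $K:[0,T]\rightarrow\R^{m\times p}$, let $\Phi_K$ be the solution of
\begin{equation}\label{eq_loop}
 \dot\Phi(t)=(A+BK(t)C)\Phi(t),\quad \Phi(0)=I.
\end{equation}
Then $\Phi_K(T)$ is the \emph{monodromy matrix} of the $T$-periodic extension of $K$. We put
\begin{equation*}
 \RC_T:=\{\Phi_K(T)\ :\ K \mbox{ piecewise constant}\}.
\end{equation*}
A real monic polynomial $q$ of degree $n$ is \emph{assignable with period $T$} if it is the characteristic polynomial of an element of $\RC_T$. Since $\det\Phi_K(T)>0$, this requires $(-1)^nq(0)>0$. We call such polynomials \emph{admissible}.

Let $H(s)=C(sI-A)^{-1}B$ be the transfer function and $a:=\tr A/n$. The plant is \emph{scalar} if $m=p=1$. In this case we write $b,c$ for $B,C$ and put
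\begin{equation*}
 \Delta:=(cb)(cA^2b)-(cAb)^2.
\end{equation*}

\begin{definition}\label{def_types}
The plant is called
\begin{enumerate}
\item[(i)] \emph{symplectic} if it is scalar and $H(a+s)=H(a-s)$ for all $s$;
\item[(ii)] \emph{unimodular} if $CB=0$ and it is not symplectic;
\item[(iii)] \emph{exceptional} if it is scalar, $cb\neq0$ and $\Delta\geq0$;
\item[(iv)] \emph{unrestricted} if $CB\neq0$ and it is not exceptional.
\end{enumerate}
\end{definition}

A symplectic plant has $cb=0$, as this is the coefficient of $1/s$ in $H(a+s)$. Hence every plant has exactly one type. Replacing $A$ by $A+\lambda I$ changes neither $\Delta$ nor the type, and multiplies $\Phi_K(T)$ by $\rme^{\lambda T}$.

\begin{remark}
Minimality is no restriction for pole assignment. In the Kalman decomposition of an arbitrary plant, \eqref{eq_loop} is block triangular, and only the diagonal block of the minimal part depends on $K$.
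\end{remark}

For a scalar plant with $cb\neq0$, we can rescale $c$ so that $cb=1$, which does not affect the sign of $\Delta$. Then $P:=bc$ is a projection, and we put
\begin{equation}\label{eq_blocks}
 \alpha:=cAb,\quad b_0:=(I-P)Ab,\quad c_0:=cA(I-P),\quad A_0:=(I-P)A(I-P).
\end{equation}
With this notation, $A=\alpha P+bc_0+b_0c+A_0$, $cb_0=c_0b=0$ and $c_0b_0=\Delta$.

\subsection{The Lie algebra}

Let $\fm:=\{BKC: K\in\R^{m\times p}\}$, and let $\fg$ be the Lie algebra generated by the matrices $\ad(A)^kX$ with $k\geq0$, $X\in\fm$. We use the following classical result, see \cite{GQS}.

\begin{theorem}\label{thm_gqs}
An irreducible complex Lie subalgebra of $\fgl(n,\C)$, $n\geq2$, which contains a matrix of rank one is $\fsl(n,\C)$, the Lie algebra of a symplectic form, or the sum of one of these with $\C I$.
\end{theorem}

\begin{proposition}\label{prop_lie}
If $CB\neq0$, then $\fg=\fgl(n,\R)$. If the plant is unimodular, then $\fg=\fsl(n,\R)$. If it is symplectic, then $\fg=\fsp(\omega)$ for a symplectic form $\omega$. In all cases $A-aI\in\fg$.
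\end{proposition}

\begin{proof}
The space $\fl:=\fg+\R A$ is a Lie algebra with $[\fl,\fl]\subset\fg$. Let $W\subset\C^n$ be $\fl$-invariant. If $CW=0$, then $W=0$ by observability. Otherwise $W\supset\im B$, and $W=\C^n$ by controllability. Thus Theorem \ref{thm_gqs} applies to the complexification of $\fl$. In the symplectic case of that theorem, the form is unique up to a factor and its complex conjugate is also invariant under $[\fl,\fl]$, so it can be taken real. Consequently, either $[\fl,\fl]=\fsl(n,\R)$, or $n\geq4$ and
\begin{equation}\label{eq_csp}
 [\fl,\fl]=\fsp(\omega),\quad \fl\subset\R I+\fsp(\omega).
\end{equation}

Assume \eqref{eq_csp}, and let $b\neq0$ lie in $\im B$ and $c\neq0$ in the row space of $C$. Then $bc-\lambda I\in\fsp(\omega)$ for some $\lambda$. This matrix has the eigenvalue $-\lambda$ with multiplicity at least $n-1>n/2$, and its spectrum is symmetric. Hence $\lambda=0$, which means that $c=\kappa\,\omega(b,\cdot)$ with $\kappa\neq0$. As $b$ and $c$ were arbitrary, the plant is scalar. Since $A':=A-aI\in\fsp(\omega)$,
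\begin{equation*}
 H(a+s)=\kappa\,\omega(b,(sI-A')^{-1}b)=\kappa\,\omega((sI+A')^{-1}b,b)=H(a-s).
\end{equation*}
So the plant is symplectic. For every other plant we therefore have $\fg\supset\fsl(n,\R)$. Moreover, $\fg$ consists of traceless matrices iff $\tr(BKC)=0$ for all $K$, i.e., iff $CB=0$.

Finally, let the plant be symplectic. Then $(A',b,c)$ and $(-A'^{\top},c^{\top},-b^{\top})$ are minimal realizations of the same function. Hence there is an invertible $J$ with
\begin{equation*}
 JA'=-A'^{\top}J,\quad Jb=c^{\top},\quad c=-b^{\top}J.
\end{equation*}
The matrix $-J^{\top}$ also satisfies the first two identities, so $J=-J^{\top}$ by controllability. For $\omega(x,y):=x^{\top}Jy$ we obtain $A',bc\in\fsp(\omega)$, and thus $[\fl,\fl]\subset\fg\subset\fsp(\omega)$. Comparing dimensions with the two possibilities for $[\fl,\fl]$ gives $\fg=\fsp(\omega)$.
\end{proof}

\section{Invariant systems in exact time}\label{sec_inv}

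In this section, $G$ is one of the groups $\Gl^+(n,\R)$, $\Sl(n,\R)$ and $\Sp(\omega)$, where $n\geq2$, and $\fg$ is its Lie algebra. For an arbitrary $A\in\fg$ and an arbitrary subspace $\fm\subset\fg$, we consider the right-invariant system
\begin{equation}\label{eq_inv}
 \dot g(t)=(A+X(t))g(t),\quad g(0)=I,\quad X(t)\in\fm,
\end{equation}
with piecewise constant controls $X$. Again, $\RC_T$ denotes the set of all endpoints $g(T)$. We call \eqref{eq_inv} \emph{strongly accessible} if the matrices $\ad(A)^kX$, $k\geq0$, $X\in\fm$, generate $\fg$. By the theorem of Sussmann and Jurdjevic \cite{SJu}, $\RC_T$ then has nonempty interior in $G$ for every $T>0$, even if the controls are restricted to the unit ball of $\fm$.

\subsection{Instantaneous motions}

We call $g\in G$ \emph{instantaneous} if $g=\lim g_j$ with $g_j\in\RC_{\tau_j}$ and $\tau_j\rightarrow0$. We write $\IC$ for the set of these elements and put $\PC_T:=\cl\RC_T$, the closure being taken in $G$.

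\begin{lemma}\label{lem_inst}
The set $\IC$ is a closed subsemigroup of $G$ which contains $\rme^X$ for all $X\in\fm$. For all $S,T>0$ we have
\begin{equation*}
 \PC_S\PC_T\subset\PC_{S+T},\quad \IC\,\PC_T\subset\PC_T,\quad \PC_T\,\IC\subset\PC_T.
\end{equation*}
\end{lemma}

\begin{proof}
Concatenation of controls gives $\RC_S\RC_T\subset\RC_{S+T}$. This implies the first inclusion and the semigroup property. Closedness follows by a diagonal argument, and $\rme^X=\lim_{\tau\rightarrow0}\rme^{\tau(A+X/\tau)}$. Let $g=\lim g_j\in\IC$ as above, and let $h=h(T)$ be the endpoint of a trajectory $h(\cdot)$. Then $g_jh(T-\tau_j)$ and $h(T-\tau_j)g_j$ lie in $\RC_T$ and converge to $gh$ and $hg$.
\end{proof}

\subsection{Steering one column at a time}

\begin{theorem}\label{thm_exact}
Let \eqref{eq_inv} be strongly accessible, and assume that there is a nilpotent matrix $N$ of rank one with $\rme^{sN}\in\IC$ for all $s\in\R$. If $G=\Gl^+(n,\R)$, assume also that $\fm$ contains a matrix of rank one with nonzero trace. Then $\RC_T=G$ for every $T>0$.
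\end{theorem}

\begin{proof}
Fix a basis $e_1,\ldots,e_n$ of $\R^n$. If $G=\Sp(\omega)$, let it consist of consecutive, mutually $\omega$-orthogonal hyperbolic pairs. Let $\FC_k\subset(\R^n)^k$ be the $G$-orbit of $(e_1,\ldots,e_k)$. For $k<n$, the stabilizer of a point of $\FC_k$ is connected, since it is a semidirect product of a unipotent group with $\Gl^+(n-k,\R)$, $\Sl(n-k,\R)$ or a symplectic group. We prove by induction on $k$:
\begin{itemize}
\item[$(*)_k$] For all $T>0$ and $x,y\in\FC_k$ there is $h\in\PC_T$ with $hx=y$.
\end{itemize}
The statement $(*)_0$ is trivial. Assume $(*)_k$ for some $k<n$, and fix $(x,v)\in\FC_{k+1}$ with $x\in\FC_k$. Let $W$ be the span of the vectors in $x$, and let $G_x$ be the stabilizer of $x$. Put
\begin{equation*}
 D:=\begin{cases} W^{\omega} & \mbox{if } G=\Sp(\omega),\\ \R^n & \mbox{if } G\neq\Sp(\omega) \mbox{ and } k\leq n-2,\\ W & \mbox{if } G\neq\Sp(\omega) \mbox{ and } k=n-1.\end{cases}
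\end{equation*}
This subspace is $G_x$-invariant. We have $G_xv\subset v+D$, except when $G=\Gl^+(n,\R)$ and $k=n-1$. In that \emph{special case}, $G_xv$ is the open half-space bounded by $W$ which contains $v$.

\emph{Step 1}: We prove that for all $g,\gamma\in G$ and $\tau>0$, the set
\begin{equation}\label{eq_open}
 \{u\in G_x\ :\ \gamma u^{-1}g^{-1}\in\PC_{\tau}\}
\end{equation}
has nonempty interior in $G_x$.

Take $h_0\in\inner\PC_{\tau/2}$. By $(*)_k$ there is $h_1\in\PC_{\tau/2}$ with $h_1h_0gx=\gamma x$. Then $h:=h_1h_0\in\inner\PC_{\tau}$, and $u:=g^{-1}h^{-1}\gamma\in G_x$ is an interior point of \eqref{eq_open}.

\emph{Step 2}: We prove that for every $g\in G$, $\tau>0$ and every proper subspace $D'\subset D$ there is $g'\in\PC_{\tau}\,g$ such that $g'^{-1}Ng'=\beta\kappa$, where the vector $\beta$ and the linear form $\kappa$ satisfy
\begin{equation}\label{eq_good}
 \beta\in D\setminus D',\quad \kappa W=0,\quad \kappa v\neq0.
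\end{equation}

We first choose a pair with \eqref{eq_good} and $\kappa\beta=0$.
\begin{itemize}
\item If $G=\Sp(\omega)$, take $\beta\in W^{\omega}\setminus D'$ with $\omega(\beta,v)\neq0$, and $\kappa:=\omega(\beta,\cdot)$. This is possible because $v\notin W=(W^{\omega})^{\omega}$.
\item If $G\neq\Sp(\omega)$ and $k\leq n-2$, take $\beta$ outside of $D'\cup(W+\R v)$, and $\kappa$ vanishing on $W+\R\beta$ but not on $v$.
\item If $G\neq\Sp(\omega)$ and $k=n-1$, take $\beta\in W\setminus D'$, and $\kappa$ with kernel $W$.
\end{itemize}
The group $\Sl(n,\R)$ is transitive on pairs of a line and a hyperplane containing it, and $\Sp(\omega)$ is transitive on nonzero vectors. Hence, after rescaling $\kappa$, we have $\beta\kappa=\gamma^{-1}N\gamma$ for some $\gamma\in G$.

The pair $(u\beta,\kappa u^{-1})$ satisfies \eqref{eq_good} for $u=I$. Since $G_x$ is connected, analyticity shows that it does so for all $u$ in an open and dense subset of $G_x$. By Step 1, some such $u$ belongs to \eqref{eq_open}. Then $g':=\gamma u^{-1}$ has the required properties.

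\emph{Step 3}: We prove that $\PC_T(x,v)$ is dense in $\FC_{k+1}$ for every $T>0$.

Let $y\in\FC_k$, $d:=\dim D$ and $\tau:=T/(d+2)$. Choose $g_0\in\PC_{\tau}$. In the special case, let $X=bc\in\fm$ with $cb\neq0$, and use $(*)_k$ to choose $g_0$ so that $g_0W=\ker c$. Applying Step 2 repeatedly, we find $g_l=h_lg_{l-1}$ with $h_l\in\PC_{\tau}$, $l=1,\ldots,d$, such that
\begin{equation*}
 N_l:=g_l^{-1}Ng_l=\beta_l\kappa_l,\quad \kappa_lW=0,\quad \kappa_lv\neq0,
\end{equation*}
and $\beta_1,\ldots,\beta_d$ is a basis of $D$. By $(*)_k$ there is $h\in\PC_{\tau}$ such that $g:=hg_d$ maps $x$ to $y$. For all $s\in\R^d$, Lemma \ref{lem_inst} yields
\begin{equation}\label{eq_product}
 g\,\rme^{s_dN_d}\cdots\rme^{s_1N_1}=h\,\rme^{s_dN}h_d\cdots\rme^{s_1N}h_1\,g_0\in\PC_T.
\end{equation}
The product $\rme^{s_dN_d}\cdots\rme^{s_1N_1}$ fixes $x$ and maps $v$ to $v+\sum_l\sigma_l\beta_l$, where
\begin{equation*}
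 \sigma_l=s_l\,\kappa_l\Bigl(v+\sum_{j<l}\sigma_j\beta_j\Bigr),\quad l=1,\ldots,d.
\end{equation*}
The factor multiplying $s_l$ is an affine function of $\sigma$ which is nonzero at $\sigma=0$. So every $\sigma\in\R^d$ outside finitely many affine hyperplanes comes from some $s$, and the images of $v$ are dense in $v+D$. The fiber of $\FC_{k+1}$ over $y$ is $g(x,G_xv)$. Apart from the special case, we have thus reached a dense subset of this fiber.

In the special case, insert $\rme^{tX}\in\IC$ between $h_1$ and $g_0$ in \eqref{eq_product}. This multiplies the left-hand side from the right by $g_0^{-1}\rme^{tX}g_0$, which fixes $x$ and maps $v$ into $\rme^{t\,cb}v+W$. Each $\kappa_l$ has kernel $W$ now, so the remaining factors move the image of $v$ to any point of $\rme^{t\,cb}v+W$. As $t$ varies, we reach the whole fiber.

\emph{Step 4}: We conclude the proof.

Let $(y,w)\in\FC_{k+1}$. The set $(\inner\PC_{T/2})^{-1}(y,w)$ is nonempty and open in $\FC_{k+1}$. By Step 3, it meets $\PC_{T/2}(x,v)$. This proves $(*)_{k+1}$.

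The statement $(*)_n$ says that $\PC_T=G$, i.e., $\RC_T$ is dense for every $T>0$. Given $g\in G$, the nonempty open set $(\inner\RC_{T/2})^{-1}g$ therefore meets $\RC_{T/2}$. Hence $g\in\RC_T$.
\end{proof}

\section{Assignment of the monodromy}\label{sec_mon}

We return to the closed loop \eqref{eq_loop}. After replacing $A$ by $A-aI$, Proposition \ref{prop_lie} shows that it is a strongly accessible system of the form \eqref{eq_inv}. It remains to find the matrix $N$.

\begin{lemma}\label{lem_transvection}
If the plant is not exceptional, there is a nilpotent matrix $N$ of rank one with $\rme^{sN}\in\IC$ for all $s\in\R$.
\end{lemma}

\begin{proof}
If $mp\geq2$ or $CB=0$, there are nonzero $b\in\im B$ and $c$ in the row space of $C$ with $cb=0$. Then $N:=bc\in\fm$ has the required property.

Otherwise the plant is scalar, and we may assume $cb=1$ and $\Delta<0$. In the notation \eqref{eq_blocks}, put $N:=bc_0$ and $N':=b_0c$. For all $s\in\R$ and $\tau>0$,
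\begin{equation*}
 \PC_{\tau}\ni\rme^{sP}\rme^{\tau A}\rme^{-sP}=\exp\bigl(\tau(\alpha P+A_0+\rme^sN+\rme^{-s}N')\bigr).
\end{equation*}
Taking $\tau=t\rme^{-|s|}$ and $s\rightarrow\pm\infty$, we get $\rme^{tN},\rme^{tN'}\in\IC$ for $t\geq0$. By Trotter's product formula, also $\rme^{t(N+N')}\in\IC$ for $t\geq0$.

Since $\Delta\neq0$, $\R^n$ is the direct sum of the plane $\Pi$ spanned by $b,b_0$ and the space $\ker c\cap\ker c_0$. Both $N$ and $N'$ vanish on the second summand. On $\Pi$ they are given by
\begin{equation*}
 N=\begin{pmatrix}0&\Delta\\0&0\end{pmatrix},\quad N'=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation*}
As $\Delta<0$, the matrices $\rme^{t(N+N')}$, $t\geq0$, form a circle group which contains elements acting on $\Pi$ as $I$ and as $-I$. So for each $t\geq0$ there is $r$ in this group such that $\rme^{tN}r$ has trace zero on $\Pi$. Then $(\rme^{tN}r)^4=I$, and $\rme^{-tN}=r(\rme^{tN}r)^3\in\IC$.
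\end{proof}

Now we can prove the main result of this section.

\begin{theorem}\label{thm_monodromy}
For every $T>0$ the following statements hold:
\begin{enumerate}
\item[(i)] If the plant is unrestricted, then $\RC_T=\Gl^+(n,\R)$.
\item[(ii)] If the plant is unimodular, then $\RC_T=\{g:\det g=\rme^{T\tr A}\}$.
\item[(iii)] If the plant is symplectic, then $\RC_T=\rme^{aT}\Sp(\omega)$, with $\omega$ as in Proposition \ref{prop_lie}.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm_exact} to the plant $(A-aI,B,C)$ and multiply by $\rme^{aT}$. The hypotheses hold by Proposition \ref{prop_lie} and Lemma \ref{lem_transvection}. In case (i), $CB\neq0$ provides a matrix $bc\in\fm$ with $cb\neq0$.
\end{proof}

\begin{corollary}\label{cor_poles}
Let $q$ be an admissible polynomial and $T>0$. For an unrestricted plant, $q$ is assignable with period $T$. For a unimodular plant, this holds iff $(-1)^nq(0)=\rme^{T\tr A}$. For a symplectic plant, it holds iff $\tilde q(z):=\rme^{-naT}q(\rme^{aT}z)$ satisfies $z^n\tilde q(1/z)=\tilde q(z)$.
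\end{corollary}

\begin{proof}
For the first two statements, use the companion matrix of $q$. In the third, the condition is necessary because characteristic polynomials of symplectic matrices are palindromic. Conversely, write $\tilde q(z)=z^{n/2}r(z+1/z)$ with $r$ real and monic. A real root of $r$ gives a quadratic factor of $\tilde q$, which is realized in $\Sl(2,\R)$. A conjugate pair of roots gives a quartic factor, which is realized by a symplectic matrix $\mathrm{diag}(M,(M^{\top})^{-1})$ with $M\in\Gl(2,\R)$.
\end{proof}

For unrestricted plants, one can also prescribe the asymptotic behavior of the closed loop up to kinematic similarity.

\begin{corollary}
Let the plant be unrestricted, and let $M:\R\rightarrow\R^{n\times n}$ be bounded and measurable. Then there is a bounded, piecewise constant gain $K$ on $\R$ such that the closed loop is transformed into $\dot x=M(t)x$ by a Lyapunov transformation.
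\end{corollary}

\begin{proof}
Let $\RC_T^r$ be the part of $\RC_T$ obtained with $\|K(t)\|\leq r$. Every $g\in\Gl^+(n,\R)$ is a product of an interior point of $\RC^1_{1/2}$ and an element of $\RC_{1/2}$. Hence the increasing open sets $\inner\RC^r_1$ cover the group. The transition matrices of $\dot x=M(t)x$ over the intervals $[j,j+1]$ lie in a compact subset of the group, and hence in one $\RC_1^r$. Realize them one after another by a gain $K$. If $\Psi$ is the fundamental matrix of $\dot x=M(t)x$ with $\Psi(0)=I$, then $S(t):=\Phi_K(t)\Psi(t)^{-1}$ equals $I$ at the integers. So $S$, $S^{-1}$ and $\dot S$ are bounded.
\end{proof}

\section{Exceptional plants}\label{sec_exc}

The next result holds for all integrable gains, without any bound on their size.

\begin{theorem}\label{thm_obstruction}
If the plant is exceptional, there is $T_0>0$ such that $\Phi_K(T)$ is not a multiple of $I$ for any $T\in(0,T_0]$ and any integrable gain $K$. Consequently, for $T\leq T_0/n$ none of the admissible polynomials $z^n+(-1)^n\rho$, $\rho>0$, is assignable with period $T$.
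\end{theorem}

\begin{proof}
The second statement follows from the first. Indeed, for a $T$-periodic gain that assigns such a polynomial, $\Phi_K(nT)=\Phi_K(T)^n$ is a multiple of $I$ by the Cayley--Hamilton theorem.

Assume $cb=1$ and put $h(t):=c_0\rme^{tA_0}b_0$. If $h$ vanished identically, the span of the vectors $A_0^kb_0$ would be an $A$-invariant subspace of $\ker c$. Observability would give $b_0=0$, contradicting controllability, since $n\geq2$. Hence
\begin{equation*}
 h(t)=\mu\frac{t^{L-1}}{(L-1)!}+O(t^L),\quad \mu\neq0,\quad L\geq1.
\end{equation*}
Since $h(0)=\Delta\geq0$, we have $\mu>0$ or $L\geq2$.

Write $\Phi_K(t)b=y(t)b+z(t)$ with $cz(t)=0$, and put $f:=c_0z$ and $u:=\alpha+K$. Then $\dot z=A_0z+b_0y$, $z(0)=0$, and
\begin{equation}\label{eq_volterra}
 \dot y=uy+f,\quad f=h*y,\quad y(0)=1.
\end{equation}
If $\Phi_K(T)$ is a multiple of $I$, then $z(T)=0$. We distinguish three cases.

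\emph{Case 1}: $\mu>0$. Choose $T_0$ with $h>0$ on $(0,T_0]$. As long as $y$ is positive, $f\geq0$ and $y\exp(-\int_0^tu)$ is nondecreasing. Hence $y>0$ on $[0,T]$. This gives $f(T)>0$, and so $z(T)\neq0$.

\emph{Case 2}: $\mu<0$ and $L=2$. The matrix $(\Phi_K^{\top})^{-1}$ solves \eqref{eq_loop} for the plant $(-A^{\top},c^{\top},b^{\top})$ and the gain $-K$. For this plant, $h(t)$ is replaced by $h(-t)=-\mu t+O(t^2)$. So Case 1 shows that $(\Phi_K(T)^{\top})^{-1}$ is not a multiple of $I$ for small $T$.

\emph{Case 3}: $\mu<0$ and $L\geq3$. Adding $\lambda I$ to $A$ multiplies $h$ by $\rme^{\lambda t}$ and does not affect the assertion. We may therefore assume that the coefficient of $t^L$ in $h$ vanishes. Then $\mu s^{-L}/\hat h(s)-1$ is a rational function of order $O(s^{-2})$ at infinity. It is the Laplace transform of an entire function $k$ with $k(0)=0$, and
\begin{equation*}
 h+k*h=\mu\frac{t^{L-1}}{(L-1)!}.
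\end{equation*}
Put $F:=f/\mu$. By \eqref{eq_volterra}, $F+k*F$ is the $L$-fold integral of $y$, and $\dot y=uy-|\mu|F$. Lemma \ref{lem_osc} provides $T_0$, depending only on $k$, such that $F(T)$ and $\dot F(T)$ do not both vanish for $T\leq T_0$. Since $c_0b_0=0$, we have $f=c_0z$ and $\dot f=c_0A_0z$. Thus $z(T)\neq0$.
\end{proof}

Altogether, we obtain the announced criterion.

\begin{theorem}\label{thm_main}
For a minimal plant with $n\geq2$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $\RC_T=\Gl^+(n,\R)$ for every $T>0$.
\item[(2)] Every admissible polynomial is assignable with every period.
\item[(3)] There is a sequence $T_j\rightarrow0$ such that every admissible polynomial is assignable with each period $T_j$.
\item[(4)] $CB\neq0$, and either $mp\geq2$ or $\Delta<0$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (4) says that the plant is unrestricted, so it implies (1) by Theorem \ref{thm_monodromy}. Clearly (1) implies (2), and (2) implies (3). If $CB=0$, then $\det\Phi_K(T)=\rme^{T\tr A}$ for all $K$, so (3) fails. For exceptional plants, (3) fails by Theorem \ref{thm_obstruction}.
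\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Scalar differential equations}

Let $\chi$ be a real monic polynomial of degree $n\geq2$, and consider $\chi(d/dt)y=K(t)y$. Here $H=1/\chi$. The plant is symplectic if $\chi(a+s)$ is even in $s$, and unimodular otherwise. For instance, every matrix in $\Sl(3,\R)$ is the monodromy matrix of an equation $y'''=K(t)y$ of any given period.

If $y^{(n-1)}$ is measured as well, the plant becomes unrestricted. So for every $n$ and every period, all admissible multipliers can be assigned in
\begin{equation*}
 \chi(d/dt)y=K_1(t)y+K_2(t)y^{(n-1)},
\end{equation*}
although only two gains are available.

\subsection{Plants of relative degree one}

For $cb=1$, a Schur complement gives $1/H(s)=s-\alpha-\hat h(s)$. If $n=2$ and $H(s)=(s-\zeta)/\chi(s)$, this yields $\Delta=-\chi(\zeta)$. Thus the poles can be assigned with every period iff $\chi(\zeta)>0$.

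For $H(s)=s^3/(s^4+1)$ we obtain $h(t)=-t^2/2$, and the plant is exceptional. Both $h(t)$ and $h(-t)$ are negative for $t\neq0$, so neither of the positivity arguments in Cases 1 and 2 of Theorem \ref{thm_obstruction} applies. The obstruction is the one found in Case 3.

\appendix

\section{Appendix}

\subsection{A lemma on oscillations}

We say that a continuous function $\varphi$ on $[0,\ell]$ has \emph{sign pattern $(+,-)$} if there is $s_0\in[0,\ell]$ with $\varphi\geq0$ on $[0,s_0)$ and $\varphi\leq0$ on $(s_0,\ell]$. Two elementary facts will be used:
\begin{itemize}
\item[(A)] If $\varphi$ has this pattern and is negative somewhere, then $\varphi(\ell)\leq0$.
\item[(B)] If $\varphi'$ has this pattern and $\varphi(0)\geq0$, then $\varphi$ has it as well. If moreover $\varphi(s)<0$, then $\varphi'$ is negative somewhere in $[0,s]$, and $\varphi'\leq0$ on $[s,\ell]$.
\end{itemize}

\begin{lemma}\label{lem_osc}
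Let $L\geq3$ and $k\in C^2([0,1])$ with $k(0)=0$. Put $\Lambda:=|k'(0)|+\max|k''|$, and let $0<T\leq1$ satisfy $4\Lambda T^2\leq1$. Let $F$ be continuous and $y$ absolutely continuous on $[0,T]$, with
\begin{equation*}
 y(0)>0,\quad y'=uy-\nu F,
\end{equation*}
where $u$ is integrable and $\nu>0$. Assume that $Y:=F+k*F$ satisfies $Y^{(L)}=y$ and $Y^{(j)}(0)=0$ for $j<L$. Then $F$ and $F'$ have no common zero in $(0,T]$.
\end{lemma}

\begin{proof}
Let $M(t):=\max_{[0,t]}|F|$. The function $k*F$ is of class $C^2$, vanishes at $0$ together with its derivative, and satisfies
\begin{equation}\label{eq_error}
 |(k*F)''(t)|=|k'(0)F(t)+(k''*F)(t)|\leq\Lambda M(t).
\end{equation}
It follows that $F\in C^2$ and $F(t)=y(0)t^L/L!+o(t^L)$. In particular, $F>0$ immediately to the right of $0$.

We call a zero $t$ of $F$ \emph{good} if, for some sign $\varepsilon\in\{1,-1\}$, $\varepsilon F$ is positive immediately to the right of $t$ (if $t<T$), and
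\begin{equation}\label{eq_goodzero}
 \varepsilon F'(t)\geq M(t)\Bigl(\frac1T-2\Lambda t\Bigr),\quad \varepsilon Y^{(j)}(t)\geq0 \mbox{\ for\ } 2\leq j\leq L-1.
\end{equation}
The zero $t=0$ is good. Note that $1/T-2\Lambda t\geq1/(2T)$, so every good zero $t>0$ is simple.

\emph{Claim}: If $t_0$ is a good zero and $t_1$ is the next zero, then $t_1$ is good.

By symmetry we may assume that $F>0$ on $(t_0,t_1)$. Put
\begin{equation*}
 \ell:=t_1-t_0,\quad \sigma:=F'(t_0)\geq0,\quad M_1:=M(t_1)>0,
\end{equation*}
and $W(s):=Y(t_0+s)-Y(t_0)-Y'(t_0)s$ for $s\in[0,\ell]$. By \eqref{eq_error},
\begin{equation*}
 F(t_0+s)=\sigma s+W(s)+e(s),\quad |e'(s)|\leq\Lambda M_1s,\quad |e(s)|\leq\tfrac12\Lambda M_1s^2.
\end{equation*}
The function $y\exp(-\int u)$ decreases on $[t_0,t_1]$, so $W^{(L)}$ has sign pattern $(+,-)$. Since $W^{(j)}(0)\geq0$ for $j<L$, (B) shows that all $W^{(j)}$, $j\leq L$, have this pattern. We will prove that
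\begin{equation}\label{eq_goal}
 W'' \mbox{ is negative somewhere}\quad\mbox{and}\quad -F'(t_1)\geq M_1\Bigl(\frac1T-2\Lambda t_1\Bigr).
\end{equation}
By (B) and (A), the first assertion gives $Y^{(j)}(t_1)=W^{(j)}(\ell)\leq0$ for $2\leq j\leq L-1$. The second gives $F'(t_1)<0$. So \eqref{eq_goal} implies that $t_1$ is good, with $\varepsilon=-1$.

\emph{Case 1}: $F$ attains the value $M_1$ on $[t_0,t_1]$. Put $V(s):=\sigma s+W(s)$. Then $V\geq M_1-\frac12\Lambda M_1\ell^2$ at some point, while $V(\ell)\leq\frac12\Lambda M_1\ell^2$. By the mean value theorem, there is $s_1$ with
\begin{equation*}
 V'(s_1)\leq-\frac{M_1}{\ell}+\Lambda M_1\ell<0.
\end{equation*}
Since $V'(0)\geq0$ and $V''=W''$, (B) shows that $W''$ is negative somewhere and that $V'(\ell)\leq V'(s_1)$. Therefore $-F'(t_1)\geq M_1(1/\ell-2\Lambda\ell)$, which implies \eqref{eq_goal}.

\emph{Case 2}: $M_1=M(t_0)$. Then \eqref{eq_goodzero} gives $M_1\leq2T\sigma$. From $F(t_1)=0$ we obtain
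\begin{equation}\label{eq_Wneg}
 W(\ell)\leq-\sigma\ell+\tfrac12\Lambda M_1\ell^2<0.
\end{equation}
So $W''$ is negative somewhere. Consider $Z(s):=sW'(s)-2W(s)$. We have $Z(0)=Z'(0)=0$ and $Z''(s)=sW'''(s)$. Since $L\geq3$, $Z''$ has sign pattern $(+,-)$, and by (B) so has $Z$. The function $W(s)/s^2$ has derivative $Z(s)/s^3$. It tends to $W''(0)/2\geq0$ as $s\rightarrow0$ and is negative at $\ell$. Hence $Z$ is negative somewhere, and $Z(\ell)\leq0$ by (A). Together with \eqref{eq_Wneg} this yields $W'(\ell)\leq-2\sigma+\Lambda M_1\ell$. Consequently,
\begin{equation*}
 -F'(t_1)=-\sigma-W'(\ell)-e'(\ell)\geq\sigma-2\Lambda M_1\ell\geq M_1\Bigl(\frac1T-2\Lambda t_1\Bigr).
\end{equation*}
One of the two cases always occurs, so the claim is proved.

By induction, the successive zeros $0<t_1<t_2<\cdots$ of $F$ are good, and $|F'(t_j)|\geq M(t_1)/(2T)>0$. They cannot accumulate, because $F'$ is continuous and vanishes between any two of them. Hence they exhaust the zeros of $F$ in $(0,T]$, and all of these are simple.
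\end{proof}

\end{document}
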